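\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{Extreme Nash Equilibria: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Rudov, Sandomirskiy, and Yariv showed that a regular Nash equilibrium is a vertex of the correlated equilibrium polytope exactly when at most two agents randomize. We give a short proof. With three or more randomizing agents, one of two homogeneous linear systems has more unknowns than equations, and either system yields a perturbation that preserves incentives. This argument uses neither Jacobians nor calculus, and it applies to every quasi-strict equilibrium. For regular equilibria, the same computation gives their bound on the dimension of the face containing the equilibrium.

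\section{Introduction}

A Nash equilibrium that is not an extreme correlated equilibrium is never the unique best choice for a mediator with a convex objective. \citet*{RSY}, henceforth RSY, found that extremality of a regular equilibrium is decided by a head count: it holds with at most two randomizing agents and fails with three or more. This paper simplifies their proof.

To see the idea, let three agents randomize over $d_1+1$, $d_2+1$, and $d_3+1$ actions, where $d_1\ge d_2\ge d_3\ge 1$. If $d_1>d_2+d_3$, agent~1 has more free probabilities than her opponents have indifference conditions. She can change her mixture without disturbing anyone, so the equilibrium is not extreme. Otherwise, perturb the whole joint distribution. The number of unknowns minus the number of equations can be written as
\[
d_1(d_2+d_3-d_1)+d_2(d_1d_3-d_2)+d_3(d_2-d_3).
\]
No bracket is negative, and the first two brackets add up to at least $d_3$. A perturbation therefore exists in this case too. The same grouping works for any number of agents.

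\paragraph{What Is Simplified} We keep the starting point of RSY, which is to count the linear equations on a perturbation. They first restrict the support sizes by a rank argument on the equilibrium Jacobian. They then prove that the count is favorable, the step they describe as the most technical. For three agents they use a special identity. For four or more, they extend the count to real arguments, estimate its partial derivatives, and deduce monotonicity along segments. We replace both cases with one grouping of monomials, and we need no prior restriction on the supports. For the converse, we read the needed fact directly from the definition of regularity. This removes their classification of supports and their lemma characterizing regularity for two agents.

\paragraph{What Is Gained} Non-extremality now holds for all quasi-strict equilibria with three or more randomizing agents, whatever their support sizes. Nothing quantitative is lost: the dimension bound of RSY follows by counting the monomials left over after the grouping.

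\subsection*{Related literature}
Correlated equilibria are due to \citet{Aumann}. For regular equilibria, both theorems below are those of RSY, and Lemma~\ref{lem} is their description of the tangent space. We reprove everything we use from their paper. An earlier count of profiles against incentive constraints, for harmonic games with equally sized action sets, appears in \citet*{CMOP}. The two-agent case goes back to \citet{Cripps}, \citet{ER}, and \citet*{GHJ}. Our row-and-column argument for it is a shortened form of the one in RSY.

Our two cases are separated by what RSY call the polygon inequality, which they trace to \citet*{CPR} and \citet{MM}. Moving one agent's mixture when this inequality fails is the counterpart of RSY's rank argument. For two agents the idea is classical \citep{Vorobev}, and \citet{SW} use it to study quasi-strict equilibria that are extreme among coarse correlated equilibria. Recent work by \citet*{DHP} concerns the dimension of the whole correlated equilibrium polytope of a generic game, rather than that of the face containing a Nash equilibrium.

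\section{Model}\label{sec:model}

Agents $i=1,\dots,n$ have finite action sets $A_i$ and utilities $u_i\colon A\to\R$, where $A=\prod_i A_i$. We assume $n\ge2$, adding an agent with a single action if needed. A distribution $\mu\in\Delta(A)$ is a correlated equilibrium if
\begin{equation}\label{ic}
\sum_{a_{-i}}\mu(a_i,a_{-i})\big(u_i(a_i,a_{-i})-u_i(b_i,a_{-i})\big)\ge0
\qquad\text{for all $i$ and all $a_i,b_i\in A_i$.}
\end{equation}
Write $(x\otimes y)(a,b)=x(a)y(b)$. A Nash equilibrium is a correlated equilibrium of the form $\nu=\nu_1\otimes\dots\otimes\nu_n$ with $\nu_i\in\Delta(A_i)$. It is \textbf{extreme} if it is a vertex of the polytope of correlated equilibria.

Fix a Nash equilibrium $\nu$ with support $S=S_1\times\dots\times S_n$, and put $d_i=|S_i|-1$. Agent $i$ randomizes if $d_i\ge1$, and $k$ denotes the number of such agents. We write $\nu_{-i}$ and $\nu_{-ij}$ for the product of the strategies with the indicated agents omitted. The equilibrium is \textbf{quasi-strict} if, for each $i$, every best response to $\nu_{-i}$ lies in $S_i$.

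\paragraph{Indifference and regularity} Choose $a_i^*\in S_i$ and define a linear map $G_i\colon\R^{S_{-i}}\to\R^{d_i}$ by
\[
G_i\,y=\Big(\sum_{a_{-i}\in S_{-i}}y(a_{-i})\big(u_i(b_i,a_{-i})-u_i(a_i^*,a_{-i})\big)\Big)_{b_i\in S_i\setminus\{a_i^*\}}.
\]
Thus $G_i\,y=0$ says that all actions in $S_i$ earn the same against the weights $y$. In particular, $G_i\,\nu_{-i}=0$. Let $Z_i\subset\R^{S_i}$ be the $d_i$-dimensional space of vectors whose entries sum to zero. Following \citet{Harsanyi} and RSY, call $\nu$ \textbf{regular} if it is quasi-strict and the map
\[
F(\delta_1,\dots,\delta_n)=\Big(G_i\big(\textstyle\bigotimes_{j\ne i}(\nu_j+\delta_j)\big)\Big)_{i=1}^n,
\qquad \delta_j\in Z_j,
\]
has an invertible derivative at $0$.

\section{Extremality and the Number of Randomizing Agents}

We state the result so as to show which half needs regularity.

\begin{theorem}\label{main}
Let $\nu$ be a quasi-strict Nash equilibrium in which $k$ agents randomize.
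\begin{enumerate}
\item[(i)] If $k\ge3$, then $\nu$ is not extreme.
\item[(ii)] If $k\le2$ and $\nu$ is regular, then $\nu$ is extreme.
\end{enumerate}
In particular, for regular equilibria, extremality is equivalent to $k\le2$.
\end{theorem}

The last assertion is Theorem~1 of RSY. A totally mixed equilibrium is automatically quasi-strict, so part~(i) also removes the assumption of equally sized action sets from their Corollary~2.

\begin{corollary}
If at least three agents have more than one action, then no totally mixed Nash equilibrium is extreme.
\end{corollary}

Appendix~\ref{app} contains the full proof. The third randomizing agent enters as follows. After cancellation, the unknowns contribute one monomial $\prod_{i\in I}d_i$ for each set $I$ of two or more randomizing agents, and the equations contribute the squares $d_i^2$. Order the agents so that $d_1\ge d_2\ge\cdots$. Unless agent~1 can change her mixture alone, the monomials $d_1d_j$ together cover $d_1^2$. For $j\ge3$, the monomial $d_2d_j$ covers $d_j^2$. Only $d_2^2$ remains. With two agents, there is no monomial left to cover it. With a third, there is $d_1d_2d_3$.

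\section{Discussion}

Quasi-strictness cannot be dropped from part~(i). Let three agents with constant utilities randomize uniformly over $\{0,1\}$. A fourth agent can abstain and get $0$, or bet on a profile $b\in\{0,1\}^3$ and get $\mathbf 1\{a_{-4}=b\}-1/8$. Abstaining completes a Nash equilibrium $\nu$ with $k=3$. Any correlated equilibrium in which she always abstains gives each $b$ probability at most $1/8$, and so equals $\nu$. Hence $\nu$ is extreme.

\appendix
\section{Proofs Pertaining to Extremality}\label{app}

We prove Theorem~\ref{main} together with its quantitative version, the dimension bound in Theorem~2 of RSY.

\begin{theorem}\label{dim}
If $\nu$ is regular and $k\ge3$, then the face of the correlated equilibrium polytope that has $\nu$ in its relative interior has dimension at least
\[
2^k-2k-1+
\begin{cases}
\big(\prod_{i\colon d_i\ge1}d_i\big)-1, & k\ge4,\\
0, & k=3.
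\end{cases}
\]
\end{theorem}

Throughout, we label the agents so that $d_1\ge d_2\ge\dots\ge d_n$ and put $s=d_2+\dots+d_n$. The randomizing agents are then $1,\dots,k$.

\subsection{Feasible Perturbations}

Let $T$ be the space of all $\tau\in\R^A$ such that $\nu+\varepsilon\tau$ and $\nu-\varepsilon\tau$ are correlated equilibria for some $\varepsilon>0$. As for any point of a polytope, $\dim T$ is the dimension of the face that has $\nu$ in its relative interior. So $\nu$ is extreme exactly when $T=\{0\}$. We identify $\R^S$ with the vectors in $\R^A$ that vanish outside $S$.

\begin{lemma}\label{lem}
If $\nu$ is quasi-strict, then $T$ consists of the $\tau\in\R^S$ satisfying
\begin{equation}\label{system}
\sum_{a\in S}\tau(a)=0,
\qquad
G_i\,\tau(a_i,\cdot)=0\quad\text{for all $i$ and all $a_i\in S_i$.}
\end{equation}
\end{lemma}

\begin{proof}
A direction lies in $T$ exactly when it preserves every constraint that holds with equality at $\nu$. For the constraints defining $\Delta(A)$, this means that $\tau$ vanishes outside $S$ and sums to zero. Given this, both sides of~\eqref{ic} stay zero when $a_i\notin S_i$. When $a_i\in S_i$, quasi-strictness says that~\eqref{ic} binds at $\nu$ precisely for $b_i\in S_i$. Preserving these equalities means that all actions in $S_i$ earn the same against $\tau(a_i,\cdot)$.
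\end{proof}

\subsection{Three or More Randomizing Agents}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We find a nonzero solution of~\eqref{system}.

\smallskip
\emph{Case 1: $d_1>s$.} The conditions
\begin{equation}\label{alone}
G_j(x\otimes\nu_{-1j})=0,\qquad j=2,\dots,n,
\end{equation}
are $s$ linear equations on the $d_1$-dimensional space $Z_1$, so some $x\in Z_1\setminus\{0\}$ solves them. Take $\tau=x\otimes\nu_{-1}\ne0$. Its entries sum to zero. Its slices $\tau(a_1,\cdot)$ are multiples of $\nu_{-1}$, and for $j\ge2$ its slices $\tau(a_j,\cdot)$ are multiples of $x\otimes\nu_{-1j}$. Hence $\tau$ solves~\eqref{system}.

\smallskip
\emph{Case 2: $d_1\le s$.} System~\eqref{system} has $\prod_{i\le k}(1+d_i)$ unknowns and $1+\sum_{i\le k}(d_i+d_i^2)$ equations. Expand the product, writing $d_I=\prod_{i\in I}d_i$ for $I\subseteq\{1,\dots,k\}$. The constant and linear terms cancel, leaving
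\begin{align*}
\dim T&\ \ge\ \sum_{|I|\ge2}d_I-\sum_{i=1}^k d_i^2\\
&\ =\ d_1(s-d_1)+d_2(d_1d_3-d_2)+\sum_{j=3}^k d_j(d_2-d_j)+R.
\end{align*}
The three groups use the distinct sets $\{1,j\}$ for $j\ge2$, $\{1,2,3\}$, and $\{2,j\}$ for $j\ge3$, respectively, and $R\ge0$ is the sum of the remaining $d_I$ with $|I|\ge2$. Since $s\ge d_1\ge d_2\ge\dots\ge d_k\ge1$, every bracket is nonnegative, and
\begin{equation}\label{bound}
\dim T\ \ge\ (s-d_1)+(d_1-d_2)+R\ =\ d_3+\dots+d_k+R\ >\ 0.
\end{equation}
In both cases $T\ne\{0\}$.
\end{proof}

\subsection{At Most Two Randomizing Agents}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Agents $3,\dots,n$ have singleton supports, so they add no variables or equations to $F$ or to~\eqref{system}, and we suppress them. Then $F(\delta_1,\delta_2)=(G_1\delta_2,\,G_2\delta_1)$ is linear. By regularity, $G_1$ is injective on $Z_2$ and $G_2$ is injective on $Z_1$. As $\R^{S_2}=\R\nu_2\oplus Z_2$ and $G_1\nu_2=0$, the kernel of $G_1$ is $\R\nu_2$.

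View $\tau\in T$ as an $S_1\times S_2$ matrix. By~\eqref{system}, its rows lie in the kernel of $G_1$, so $\tau=x\otimes\nu_2$ for some $x\in\R^{S_1}$. Its entries sum to zero, so $x\in Z_1$. Its columns are positive multiples of $x$ and lie in the kernel of $G_2$, so $x=0$. Thus $T=\{0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{dim}}

\begin{proof}
A nonzero solution $x\in Z_1$ of~\eqref{alone} would give $F(tx,0,\dots,0)=0$ for all $t\in\R$, contradicting regularity. So Case~2 applies and~\eqref{bound} holds. There are $2^k-k-1$ sets with $|I|\ge2$, and the grouping uses $2k-2$ of them. Hence $R$ is a sum of $2^k-3k+1$ monomials. Together with $d_3,\dots,d_k$, the lower bound in~\eqref{bound} has $2^k-2k-1$ terms, each at least $1$. When $k\ge4$, one of these terms is $d_1\cdots d_k$, which contributes the additional $d_1\cdots d_k-1$.
\end{proof}

\end{document}
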